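\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Plane waves and the spectrum of submanifolds]{Bounding the spectrum of a compact submanifold by averaging plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colbois, Dryden and El Soufi that
$\lambda_k(M)\Vol(M)^{2/m}\le c(m)\,i(M)^{2/m}k^{2/m}$ for every compact $m$-dimensional submanifold $M$ of $\R^{m+p}$ with intersection index $i(M)$. The test functions are plane waves with a Gaussian random frequency, and no decomposition of $M$, covering argument or embedding theorem is needed. The constant is independent of $p$ and grows linearly in $m$, which is the optimal order. We also recover, with smaller constants, their estimate for $\lambda_1$ and their estimate in terms of volume concentration.
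\end{abstract}

\maketitle

\section{Introduction}

Let $X:\bar M\to\R^{m+p}$ be a $C^2$ immersion of a closed connected manifold of dimension $m\ge2$, with $p\ge1$, and let $M=X(\bar M)$. Integrals, volumes and numbers of points on $M$ are always computed on $\bar M$, that is, with multiplicity. We write $v_M$ for the induced volume element and
$$0=\lambda_0(M)<\lambda_1(M)\le\lambda_2(M)\le\cdots$$
for the eigenvalues of the Laplace-Beltrami operator. We are interested in upper bounds for the scale-invariant quantity $\lambda_k(M)\Vol(M)^{2/m}$.

For an orientable surface, the genus is enough to give such a bound. This was shown for $k=1$ by Hersch \cite{H} and by Yang and Yau \cite{YY}, and for all $k$ by Korevaar \cite{K}. When $m\ge3$, Colbois and Dodziuk \cite{CD} showed that topology gives no control. Colbois, Dryden and El Soufi \cite{CDE} obtained bounds from an extrinsic invariant instead, the \emph{intersection index}
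$$i(M)=\sup_\Pi\#(M\cap\Pi),$$
the supremum being over the affine $p$-planes $\Pi$ transverse to $M$. We assume that $i(M)$ is finite wherever it appears, since otherwise there is nothing to prove.

Their argument for $\lambda_k$ rests on a construction of Colbois and Maerten \cite{CM}, which produces many well separated sets of large measure in a metric measure space. One keeps the sets whose neighborhoods have small volume and attaches a cut-off function to each. Hassannezhad \cite{Ha} extended the result to averaged versions of the index by the same route. A streamlined form of the construction is used by Colbois and Girouard \cite{CG}, and a different decomposition is due to Grigor'yan, Netrusov and Yau \cite{GNY}. All of these constructions involve the covering numbers of balls, which in $\R^{m+p}$ grow exponentially with $p$.

In this paper we prove the three upper bounds of \cite{CDE} without decomposing $M$. We number them as they are numbered there, and we put $\sigma_m=\Vol(\bbS^m)$, where $\bbS^m$ is the unit sphere of $\R^{m+1}$. The first bound concerns $\lambda_1$ alone.

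\begin{thm}\label{first}
Every compact $m$-dimensional immersed submanifold $M$ of $\R^{m+p}$ satisfies
$$\lambda_1(M)\Vol(M)^{2/m}\le(m+1)^{1+1/m}\left(\frac{i(M)}2\,\sigma_m\right)^{2/m}.$$
\end{thm}

The main theorem treats all the eigenvalues.

\begin{thm}\label{main}
Every compact $m$-dimensional immersed submanifold $M$ of $\R^{m+p}$ satisfies, for all $k\ge1$,
$$\lambda_k(M)\Vol(M)^{2/m}\le c(m)\,i(M)^{2/m}k^{2/m},$$
with $c(m)=2m(m+1)\,\sigma_m^{2/m}$.
\end{thm}

The index may be replaced by a bound on the volume of $M$ in the Euclidean balls $B(x,r)$.

\begin{thm}\label{concentration}
Let $M$ be a compact $m$-dimensional immersed submanifold of $\R^{m+p}$ with $\Vol(M\cap B(x,r))\le Lr^m$ for all $x\in\R^{m+p}$ and $r>0$. Then, for all $k\ge1$,
$$\lambda_k(M)\Vol(M)^{2/m}\le C(m)\,L^{2/m}k^{2/m},$$
with $C(m)=4m\left(2\,\Gamma(1+\frac m2)\right)^{2/m}\le8m^2$.
\end{thm}

For comparison, the values given in \cite{CDE} are $6\cdot12^{2/m}\cdot8^{2m^2+14m+24}$ for $C(m)$, and $(\sigma_m/2)^{2/m}$ times this number for $c(m)$.

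Our method goes back to Kr\"oger \cite{Kr}, who bounded the Neumann eigenvalues of a Euclidean domain by averaging a variational inequality over plane waves. Li and Tang \cite{LT} gave a version of his estimate for compact Euclidean submanifolds. The general \emph{averaged variational principle} was formulated by Harrell and Stubbe \cite{HS} and applied on manifolds by El Soufi, Harrell, Ilias and Stubbe \cite{EHIS}. Kr\"oger controls the Fourier transforms of the eigenfunctions by Plancherel's identity, which is not available for a measure carried by a submanifold. Our observation is that, for Gaussian frequencies, the Schur test can take its place. It asks only for a bound on the integral of a Gaussian over $M$, and such a bound follows from $i(M)$ by a classical Crofton-type argument.

The paper is organized as follows. Section \ref{sec:proj} contains the Crofton-type inequality. Section \ref{sec:first} derives Theorem \ref{first} from it and is not used afterwards. Theorems \ref{main} and \ref{concentration} are proved in section \ref{sec:waves}. Beyond calculus, the proof of the main theorem uses only Sard's theorem, the area formula and the expansion in eigenfunctions.

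\section{Random projections onto $\R^m$}\label{sec:proj}

The next inequality is a consequence of Crofton's formula in projective space (see \cite{S}), read in an affine chart. We prove it directly, using Gaussian matrices in the spirit of \cite{EK}.

\begin{prop}\label{crofton}
For all $a\in\R^{m+p}$ and $R>0$,
$$\int_M\left(1+\frac{|x-a|^2}{R^2}\right)^{-\frac{m+1}2}v_M(x)\le\frac{i(M)}2\,\sigma_mR^m.$$
\end{prop}

\begin{proof}
Translations and dilations preserve $i(M)$, so we may take $a=0$ and $R=1$. Write $J(A,T)$ for the factor by which a linear map $A$ multiplies $m$-volumes in an $m$-dimensional subspace $T\subset\R^{m+p}$. Let $G$ be an $m\times(m+p)$ matrix with independent standard Gaussian entries. By rotation invariance, $D=\E\,J(G,T)\in(0,\infty)$ does not depend on $T$.

Almost surely $G$ has rank $m$. Its fibers $G^{-1}(z)$ are then $p$-planes, and by Sard's theorem they are transverse to $M$ for almost every $z\in\R^m$. The area formula therefore gives
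\begin{equation}\label{area}
\int_MJ(G,T_xM)\,e^{-|Gx|^2/2}\,v_M\le i(M)\int_{\R^m}e^{-|z|^2/2}dz=i(M)(2\pi)^{m/2}.
\end{equation}

To average the integrand, fix $x$ and put $T=T_xM$ and $s=(1+|x|^2)^{-1/2}$. Let $S$ be the linear map which multiplies $x$ by $s$ and is the identity on $x^\perp$. Then $\|GS\|^2+|GSx|^2=\|G\|^2$, where $\|G\|^2=\sum G_{jl}^2$. Hence the substitution $G\mapsto GS$ in the Gaussian integral, which has Jacobian $s^m$, yields
\begin{equation}\label{average}
\E\left[J(G,T)\,e^{-|Gx|^2/2}\right]=s^m\,\E\,J(GS,T)=s^mJ(S,T)\,D\ge s^{m+1}D.
\end{equation}
The last step holds because $J(S,T)^2=1-s^2|x_T|^2\ge s^2$, where $x_T$ is the orthogonal projection of $x$ on $T$. Taking expectations in \eqref{area}, we get
$$\int_M(1+|x|^2)^{-\frac{m+1}2}v_M\le i(M)\,\frac{(2\pi)^{m/2}}D.$$
If $M$ is replaced by an $m$-plane through the origin and $i(M)$ by $1$, then \eqref{area} and \eqref{average} become equalities. This identifies the constant:
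\[
\frac{(2\pi)^{m/2}}D=\int_{\R^m}(1+|x|^2)^{-\frac{m+1}2}dx=\frac{\sigma_m}2.\qedhere
\]
\end{proof}

\section{The first eigenvalue: proof of Theorem \ref{first}}\label{sec:first}

As in \cite{CDE}, the test functions for $\lambda_1$ are the coordinates.

\begin{proof}[Proof of Theorem \ref{first}]
Place the origin at the barycenter of $M$ and define $R>0$ by $\int_M|x|^2v_M=mR^2\Vol(M)$. The coordinates $x_j$ have mean zero and $\sum_j|\nabla x_j|^2=m$, so $\lambda_1(M)\le R^{-2}$. The function $t\mapsto(1+t)^{-(m+1)/2}$ is convex, and $|x|^2/R^2$ has mean $m$. Jensen's inequality and Proposition \ref{crofton} now give
\[
(m+1)^{-\frac{m+1}2}\Vol(M)\le\frac{i(M)}2\,\sigma_mR^m\le\frac{i(M)}2\,\sigma_m\,\lambda_1(M)^{-m/2}.\qedhere
\]
\end{proof}

\begin{rem}
In \cite[Theorem 1.1]{CDE} the place of $(m+1)^{1+1/m}$ is taken by $mA(m)\,i(M)/2$, where $A(m)=\frac{m+2}2\,\sigma_m/\sigma_{m-1}$. Our factor is smaller. Indeed, $i(M)\ge2$ because a transverse $p$-plane meets a closed submanifold an even number of times. Wallis' inequality $\sigma_m/\sigma_{m-1}\ge\sqrt{2\pi/m}$ gives $A(m)\ge2\sqrt\pi>3$, whereas $(m+1)^{1+1/m}\le2(m+1)\le3m$.
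\end{rem}

\section{Plane waves: proofs of Theorems \ref{main} and \ref{concentration}}\label{sec:waves}

Both theorems come from the following estimate.

\begin{prop}\label{waves}
Let $N>0$ be such that
\begin{equation}\label{gauss}
\int_Me^{-|x-y|^2/(2r^2)}\,v_M(y)\le Nr^m\qquad\text{for all }x\in M\text{ and }r>0.
\end{equation}
Then $\lambda_k(M)\Vol(M)^{2/m}\le2m\,(2Nk)^{2/m}$ for all $k\ge1$.
\end{prop}

\begin{proof}
Let $u_0,u_1,\dots$ be an orthonormal basis of $L^2(M)$ consisting of real eigenfunctions, with $u_j$ belonging to $\lambda_j(M)$. Expanding a complex-valued function $f\in H^1(M)$ in this basis, we have
\begin{equation}\label{variational}
\lambda_k(M)\Bigg(\int_M|f|^2v_M-\sum_{j=0}^{k-1}\left|\int_Mfu_j\,v_M\right|^2\Bigg)\le\int_M|\nabla f|^2v_M.
\end{equation}
We apply this to $f(x)=\exp(\sqrt{-1}\,\langle\xi,x\rangle/r)$, where $r>0$ and $\xi$ is a standard Gaussian vector of $\R^{m+p}$, and we take expectations.

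First, $|f|=1$. Next, $r|\nabla f(x)|$ is the length of the projection of $\xi$ on the $m$-dimensional space $T_xM$, so $\E|\nabla f|^2=m/r^2$. Finally,
$$K(x,y):=\E\big[f(x)\overline{f(y)}\big]=e^{-|x-y|^2/(2r^2)}$$
is positive and symmetric. Since $u_j(x)u_j(y)\le\frac12\big(u_j(x)^2+u_j(y)^2\big)$, it follows from \eqref{gauss} that
\begin{align*}
\E\left|\int_Mfu_j\,v_M\right|^2&=\int_M\int_MK(x,y)\,u_j(x)u_j(y)\,v_M(y)\,v_M(x)\\
&\le\int_M\int_MK(x,y)\,u_j(x)^2\,v_M(y)\,v_M(x)\le Nr^m.
\end{align*}
Thus \eqref{variational} gives
$$\lambda_k(M)\big(\Vol(M)-kNr^m\big)\le\frac m{r^2}\Vol(M).$$
With $r^m=\Vol(M)/(2Nk)$ this reads $\lambda_k(M)\le2m/r^2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\ge0$ we have $e^{-t/2}\le\big(1+\frac t{m+1}\big)^{-(m+1)/2}$. So Proposition \ref{crofton}, with $R=r\sqrt{m+1}$, shows that \eqref{gauss} holds with $N=\frac12(m+1)^{m/2}\sigma_m\,i(M)$. Now apply Proposition \ref{waves}.
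\end{proof}

\begin{proof}[Proof of Theorem \ref{concentration}]
By Fubini's theorem, the integral in \eqref{gauss} equals
$$\int_0^\infty\Vol\big(M\cap B(x,r\sqrt{2t})\big)\,e^{-t}dt\le2^{m/2}\,\Gamma\left(1+\tfrac m2\right)Lr^m.$$
Apply Proposition \ref{waves} with $N=2^{m/2}\,\Gamma(1+\frac m2)L$.
\end{proof}

\begin{rem}
By Stirling's formula, $c(m)\sim4\pi e\,m$ as $m\to\infty$. Weyl's law on $\bbS^m$, whose index is $2$, shows that any constant valid in Theorem \ref{main} is at least $4\pi\big(\frac12\Gamma(1+\frac m2)\big)^{2/m}\sim2\pi m/e$. The linear growth of $c(m)$ is therefore optimal.
\end{rem}

\begin{rem}
By the definition of the Colding-Minicozzi entropy $\operatorname{Ent}(M)$ \cite{CoMi}, condition \eqref{gauss} holds with $N=(2\pi)^{m/2}\operatorname{Ent}(M)$. Hence, in any codimension,
$$\lambda_k(M)\Vol(M)^{2/m}\le4\pi m\,\big(2k\operatorname{Ent}(M)\big)^{2/m}.$$
\end{rem}

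\begin{rem}
In the arXiv version of \cite{CDE}, the independence of the constants from $p$ comes from two steps which seem to need further justification. One is an isometric re-embedding of $M$ by Nash's theorem, which need not preserve $L$ or $i(M)$. The other is the evaluation, in Lemma 2.1 there, of the mean Jacobian of the orthogonal projections onto $m$-planes. The value found is the one for $p=1$; by the Cauchy-Binet formula, this mean is at most $\binom{m+p}m^{-1/2}$ in general. The proofs above use neither step, and they confirm the three upper bounds as stated in every codimension.
\end{rem}

\end{document}
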